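\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[teo]{Example}

\newcommand{\BK}{\mathcal{BK}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Lie}{Lie}

\title{The Berenstein--Kirillov group has no birational lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bender--Knuth involutions on semistandard Young tableaux are piecewise-linear maps of Gelfand--Tsetlin patterns, and these maps are tropicalizations of birational involutions. Chmutov, Glick and Pylyavskyy (2020) expected the combinatorial, piecewise-linear and birational involutions to generate the same group. We show that this fails for every sufficiently large number of letters. Moreover, no birational maps that tropicalize to the Bender--Knuth involutions satisfy all of their relations, even if polynomially many auxiliary variables are allowed. The obstruction is a family of exponentially many non-solvable subgroups that normalize one another and have solvable pairwise intersections. The proof starts from a conserved quantity for tableaux with four letters. This quantity also gives the explicit relation $(t_2q_3t_1q_3)^6=1$, which does not follow from the cactus relations together with $(t_1t_2)^6=1$.
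\end{abstract}

\maketitle

\section{Introduction}

The Bender--Knuth involution $t_i$ \cite{BeKn} exchanges the multiplicities of $i$ and $i+1$ in a semistandard Young tableau. Berenstein and Kirillov \cite{BK95} wrote $t_i$ as a piecewise-linear map of Gelfand--Tsetlin patterns and studied the group $\BK_n$ generated by $t_1,\dots,t_{n-1}$ acting on tableaux of all straight shapes. Chmutov, Glick and Pylyavskyy \cite{CGP} and Halacheva \cite{Hala} proved that $\BK_n$ is a quotient of the cactus group $J_n$ \cite{HK}. Analogous results were obtained for shifted tableaux by Rodrigues \cite{Rod} and for symplectic tableaux by Azenhas, Tarighat Feller and Torres \cite{ATT}. No presentation of $\BK_n$ is known \cite{FPR}. The only relation recorded in \cite{CGP} that does not come from $J_n$ is $(t_1t_2)^6=1$, and it is asked in \cite[Remark 1.9]{CGP} whether there are others (see also \cite[Section 4.4]{Rod}).

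Replacing $(\min,+)$ with $(+,\times)$ turns $t_i$ into a birational involution \cite{Kir,NY}. This passage underlies the theory of geometric crystals \cite{BKaz} and of birational toggles \cite{EP}. Every identity among the birational involutions gives an identity on tableaux, and lifting a statement to the birational level is an established way of proving it \cite{GR}. For cluster mutations there is also a converse: periodicity of the tropical dynamics with principal coefficients implies birational periodicity \cite{Nak}. In \cite[Remark 1.3]{CGP} it is expected that the converse holds here too, that is, that the combinatorial, piecewise-linear and birational Berenstein--Kirillov groups coincide.

The first two groups coincide by a scaling argument. We prove that, for all large $n$, some word in $t_1,\dots,t_{n-1}$ fixes every tableau but is not the identity at the birational level (Corollary \ref{cor:main}). The failure does not depend on the chosen formulas. Our main result (Theorem \ref{teo:main}) states that there is a constant $m$ with the following property: if birational maps in $d$ variables tropicalize to $t_1,\dots,t_{n-1}$ and satisfy the relations of $\BK_n$, then
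$$d^2+d\ \geq\ 2^{\lfloor n/m\rfloor-1}.$$
The maps are not required to be subtraction-free. A Gelfand--Tsetlin pattern has only $\binom{n+1}{2}$ entries.

On the way we find a short new relation. Put $q_i=t_1(t_2t_1)\cdots(t_i\cdots t_1)$. Then
$$(t_2\,q_3t_1q_3)^6=1,$$
and this is not a consequence of the cactus relations and $(t_1t_2)^6=1$ (Theorem \ref{teo:relation}). Thus $\BK_n$ is a proper quotient of the reduced cactus group of \cite{Hala} for every $n\geq4$.

The proof of the main result has three parts. First we construct a non-solvable subgroup of $\BK_8$ that fixes every pattern whose weight is \emph{lacunary}, meaning that its entries move away from the first one very quickly. Next, by Ramsey's theorem, every long weight has a lacunary subsequence. Intersecting the resulting subgroups in different ways, we obtain exponentially many non-solvable subgroups that commute up to solvable groups. Finally, a birational lift would turn these subgroups into ideals of a Lie algebra of derivations in $d$ variables, where there is room for at most $d^2+d$ of them. The use of commutators to shrink the supports of piecewise-linear maps goes back to Brin and Squier \cite{BS} (see \cite{CR} for higher dimensions). The chains of ideals in the last part are modelled on those used for solvable algebras in \cite{MP,MR}.

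Section \ref{sec:back} fixes the notation and defines birational lifts. In Section \ref{sec:four} we study patterns with four rows and prove the new relation. Section \ref{sec:lac} deals with lacunary weights, and Section \ref{sec:main} contains the main result.

\section{Background}\label{sec:back}

We write $[n]=\{1,\dots,n\}$ and $r_+=\max(r,0)$. A \emph{polyhedral set} is a finite union of closed convex polyhedral cones. The \emph{support} $\supp(g)$ of a homeomorphism is the closure of the set of points that it moves.

\subsection{Patterns and the Berenstein--Kirillov group}
A \emph{pattern} with $n$ rows is any real array $\x=(x_{k,j})_{1\leq j\leq k\leq n}$, and $X_n$ is the space of such patterns. Row $k$ is $(x_{k,1},\dots,x_{k,k})$, and row $n$ is the \emph{shape}. The \emph{weight} is $a=(a_1,\dots,a_n)$, where $a_k$ is the sum of row $k$ minus the sum of row $k-1$. The \emph{gaps} are the differences $x_{k+1,j}-x_{k,j}$ and $x_{k,j}-x_{k+1,j+1}$. The smallest gap is denoted by $W$; it is the tropical form of the decoration of \cite{BKaz}. Straight-shaped semistandard tableaux filled in $[n]$ are identified with the patterns that have non-negative integer entries and $W\geq0$.

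For $k<n$, the involution $t_k$ changes only row $k$, by the rule \cite{BK95}
\begin{equation}\label{eq:t}
x_{k,j}\longmapsto \min(x_{k+1,j},x_{k-1,j-1})+\max(x_{k+1,j+1},x_{k-1,j})-x_{k,j},
\end{equation}
where undefined entries are omitted. It is a homogeneous piecewise-linear homeomorphism whose linear parts are invertible over $\mathbb Z$. It exchanges $a_k$ and $a_{k+1}$. It preserves $W$, because at each entry of row $k$ it exchanges the least upper gap with the least lower gap.

Each $t_k$ commutes with the duality $x_{k,j}\mapsto -x_{k,k+1-j}$, which negates the weight. It also commutes with positive dilations, with adding a constant array, and with adding multiples of $\rho=(k+1-2j)_{k,j}$. Adding $\rho$ keeps the weight and increases every gap by $1$. These last three operations turn any rational pattern into a tableau. By continuity, an identity compatible with them holds on $X_n$ once it holds on tableaux. In particular, $\BK_n$ is the group of homeomorphisms of $X_n$ generated by $t_1,\dots,t_{n-1}$. We denote by $\PP_n$ the subgroup that preserves weights. It has index $n!$, so it is finitely generated.

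The \emph{cactus group} $J_n$ has generators $s_{i,j}$, for $1\leq i<j\leq n$, and relations
$$s_{i,j}^2=1,\qquad s_{i,j}s_{k,l}=s_{k,l}s_{i,j}\ \ (j<k),\qquad s_{i,j}s_{k,l}s_{i,j}=s_{i+j-l,i+j-k}\ \ (i\leq k<l\leq j).$$
The map $s_{i,j}\mapsto q_{j-1}q_{j-i}q_{j-1}$ is an epimorphism $J_n\to\BK_n$ \cite[Theorem 1.4]{CGP}.

The image $\varsigma_i=q_it_1q_i$ of $s_{i,i+1}$ is the reflection operator of Lascoux and Sch\"utzenberger \cite{BK95,LS}. In the row reading word, match each $i+1$ with a later $i$ as brackets, and replace the unmatched subword $i^k(i+1)^l$ with $i^l(i+1)^k$. Thus $\varsigma_i$ changes only row $i$ of a pattern, and it changes nothing if $a_i=a_{i+1}$. The $\varsigma_i$ generate a copy of $\mathfrak S_n$, which permutes the entries of the weight \cite{LS}. Conjugating, we see that
\begin{equation}\label{eq:stab}
\text{a permutation that fixes the weight of $\x$ fixes $\x$.}
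\end{equation}
Moreover, $\varsigma_j$ commutes with $\BK_k$ for $j>k$ \cite[Theorem 1.6]{CGP}.

\subsection{Restriction to a list of letters}
A \emph{list} is a sequence $I=(i_1,\dots,i_k)$ of distinct elements of $[n]$. Choose $w\in\mathfrak S_n$ with $w(i_l)=l$ for all $l$. We let $\x^I\in X_k$ consist of rows $1,\dots,k$ of $w\x$, and for $g\in\BK_k$ we put $g^I=w^{-1}gw$. Neither depends on the choice of $w$. The weight of $\x^I$ is $(a_{i_1},\dots,a_{i_k})$. We have $(g^I\x)^I=g(\x^I)$, and $g^I$ fixes $\x$ if and only if $g$ fixes $\x^I$.

\subsection{Birational lifts}
For $v\in\mathbb R^d$, let $\val_v$ be the valuation of $\mathbb C(z_1,\dots,z_d)$ given on polynomials by $\val_v(\sum c_\nu z^\nu)=\min\{\langle v,\nu\rangle: c_\nu\neq0\}$. A birational map $T$ of $(\mathbb C^*)^d$ \emph{tropicalizes} to $t:\mathbb R^d\to\mathbb R^d$ if $\val_v(z_j\circ T)=t(v)_j$ for all $v$ and $j$. For subtraction-free maps this is the usual substitution of $(\min,+)$ for $(+,\times)$. For instance, the \emph{birational Bender--Knuth involution}
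\begin{equation}\label{eq:T}
T_k:\ z_{k,j}\longmapsto \frac{z_{k+1,j}+z_{k-1,j-1}}{z_{k,j}\,\big(z_{k+1,j+1}^{-1}+z_{k-1,j}^{-1}\big)}\qquad(1\leq j\leq k)
\end{equation}
tropicalizes to $t_k$.

\begin{defin}\label{def:lift}
Let $d\geq\binom{n+1}2$, and let $\BK_n$ act on $\mathbb R^d=X_n\times\mathbb R^{d-\binom{n+1}2}$, trivially on the second factor. A \emph{birational lift of dimension $d$} is a homomorphism $g\mapsto\tilde g$ from $\BK_n$ to the group of birational maps of $(\mathbb C^*)^d$ such that each $\tilde t_k$ tropicalizes to $t_k$.
\end{defin}

\section{Patterns with four rows and a new relation}\label{sec:four}

Throughout this section, row $2$ is $(x_1,x_2)$ and row $3$ is $(y_1,y_2,y_3)$. We abbreviate $x=x_1$ and $y=y_2$.

\subsection{Three rows}
Put $\psi_{r,s}(y)=\max(y,r)+\max(y,s)-y=\max(y,r,s,r+s-y)$. We split the six gaps of a pattern in $X_3$ into two groups:
\begin{equation}\label{eq:u}
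\begin{split}
u&=\min(y_1-x_1,\ x_2-y_3)=y_1-x-(a_3-y)_+,\\
u'&=\min(x_1-y_2,\ y_2-x_2,\ x_1-a_1,\ a_1-x_2)=x-\psi_{a_1,a_2}(y).
\end{split}
\end{equation}
Adding these gives
\begin{equation}\label{eq:y1}
y_1=u+u'+\max(y,a_1)+\max(y,a_2)+\max(y,a_3)-2y.
\end{equation}
A pattern in $X_3$ is determined by its shape, its weight and $u$. By \eqref{eq:t}, $t_1$ preserves $u$ and $u'$, while $t_2$ exchanges them. Hence $\varsigma_1=t_1$ and $\varsigma_2=t_1t_2t_1t_2t_1$ preserve $u$ and $u'$. The element
$$c=(t_1t_2)^3\in\PP_3$$
exchanges $u$ and $u'$. So $c$ is a central involution of $\BK_3$, and $t_2=c\varsigma_2$.

It follows that, for a set $A$ of three letters, the element $c^A$ does not depend on the ordering of $A$. Neither do the shape $\sh_A$ of $\x^A$ and the values $y_A,u_A,u'_A$ of $y,u,u'$ at $\x^A$. Let $x^{ij}$ be the first entry of the shape of $\x^{(i,j)}$. By \eqref{eq:u},
\begin{equation}\label{eq:xij}
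x^{ij}=u'_A+\psi_{a_i,a_j}(y_A)\qquad\text{whenever } i,j\in A.
\end{equation}

\subsection{Two invariants}
Let $\x\in X_4$ have shape $\lambda$. Put
\begin{align*}
\alpha_1&=y_1-\max(\lambda_2,x_1), & \alpha_2&=y_2-\max(\lambda_3,x_2), & \alpha_3&=y_3-\lambda_4,\\
\beta_1&=\lambda_1-y_1, & \beta_2&=\min(\lambda_2,x_1)-y_2, & \beta_3&=\min(\lambda_3,x_2)-y_3.
\end{align*}
Then $t_3$ exchanges $\alpha_i$ and $\beta_i$. In a tableau, the columns that contain both $3$ and $4$ give matched brackets. After deleting them, the letters $3$ and $4$ form the word
\begin{equation}\label{eq:word}
3^{\alpha_3}4^{\beta_3}\,3^{\alpha_2}4^{\beta_2}\,3^{\alpha_1}4^{\beta_1}.
\end{equation}
Define
$$\chi=\min(\alpha_3,\beta_1),\qquad \xi=\lambda_1+\lambda_3-\chi=\lambda_3+y_1+(y+a_4-\lambda_2-\lambda_3)_+ .$$
For fixed $\lambda$ and $a$ we use $(\xi,x,y)$ as coordinates. Then \eqref{eq:u} becomes
\begin{equation}\label{eq:phi}
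u=\xi-x+\varphi(y),\qquad \varphi(y)=\min(-\lambda_3,\ \lambda_2-a_4-y,\ y-a_3-\lambda_3,\ \lambda_2-a_3-a_4).
\end{equation}
Finally, define
\begin{equation}\label{eq:omega}
\omega=\min(u,\ u',\ \lambda_2-y,\ y-\lambda_3,\ \xi-a_4-y,\ \xi+y-a_1-a_2-a_3).
\end{equation}
The two gaps not yet accounted for are
$$y_1-\lambda_2=\min(\xi-\lambda_2-\lambda_3,\ \xi-a_4-y),\qquad \lambda_3-y_3=\min(\xi-\lambda_1-\lambda_4,\ \xi+y-a_1-a_2-a_3).$$
With $\kappa=\max(\lambda_2+\lambda_3,\lambda_1+\lambda_4)$, this gives
\begin{equation}\label{eq:W}
\begin{split}
W&=\min(\chi,\ \omega,\ \xi-\kappa),\\
\chi(t_3\x)&=\min(\beta_3,\alpha_1)=\min(u,\ \xi-\kappa,\ \xi-a_4-y,\ \xi+y-a_1-a_2-a_3).
\end{split}
\end{equation}

\begin{prop}\label{prop:inv}
The functions $\xi$ and $\omega$ are invariant under $\mathfrak S_4$ and under $c$. The operator $\varsigma_3$ preserves $x$ and replaces $y$ with
\begin{equation}\label{eq:sigma}
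y-(x+a_3-\xi)_++(x+a_4-\xi)_+ .
\end{equation}
\end{prop}

\begin{proof}
The elements $\varsigma_1$, $\varsigma_2$ and $c$ preserve rows $3$ and $4$ and $\min(u,u')$, so only $\varsigma_3$ needs an argument. We may assume that $\x$ is a tableau. The bracket rule commutes with adding a $3$ at the beginning of a word together with a $4$ at its end. Hence $\varsigma_3$ cannot decrease $\chi$. Being an involution, it preserves $\chi$ and $\xi$.

The rule \eqref{eq:sigma}, together with the exchange of $a_3$ and $a_4$, is also an involution. So it suffices to prove \eqref{eq:sigma} when $k=a_3-a_4\geq0$. Draw \eqref{eq:word} as a path starting at height $0$, with $3$ as a step up and $4$ as a step down. The three ascending runs end at the heights
$$S_3=\alpha_3,\qquad S_2=\alpha_3-\beta_3+\alpha_2,\qquad S_1=k+\beta_1.$$
With $S=\max S_i$, the operator $\varsigma_3$ changes the steps that first reach the heights in $(S-k,S]$. The heights first reached in the middle run are those in $(S_3,S_2]$. So $y$ decreases by $\min\big(k,(S_2-\max(\alpha_3,\beta_1))_+\big)$. Since $S_2-\alpha_3-\beta_1=x+a_3-\lambda_1-\lambda_3$, we have $S_2-\max(\alpha_3,\beta_1)=x+a_3-\xi$. This proves \eqref{eq:sigma}.

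Now expand $u$ and $u'$ in \eqref{eq:omega} and collect the twelve terms according to the coefficient of $y$. We find that $\omega$ is the least of
\begin{gather*}
\min(x,\lambda_2)-\big(y+(x+a_4-\xi)_+\big),\qquad \min(x-a_1-a_2,-\lambda_3)+\big(y-(x+a_3-\xi)_+\big),\\
\min(x-a_1,\ x-a_2,\ \xi-x-\lambda_3,\ \xi-x+\lambda_2-a_3-a_4).
\end{gather*}
Each of the three is unchanged when we apply \eqref{eq:sigma} and exchange $a_3$ and $a_4$.
\end{proof}

\subsection{A new relation}
The \emph{curve} of $\x\in X_4$ is the set of patterns with the same $\lambda$, $a$, $\xi$ and $\omega$. For fixed $\lambda,a,\xi$, the function $\omega$ is a minimum of non-constant affine functions of $(x,y)$, and its superlevel sets are compact. We call the curve \emph{nondegenerate} if the polygon $\{\omega\geq\omega(\x)\}$ has interior points; the curve is then its boundary. This happens for a dense set of patterns.

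We measure a nondegenerate curve by lattice length, which makes it a metric circle. Along the sides where $u$ or $u'$ is constant, length is measured by $y$. Along the sides where $y$ is constant, it is measured by $u'$. The following picture is familiar from ultradiscrete QRT maps \cite{Nobe}.

\begin{lema}\label{lem:refl}
For each three-element set $A\subseteq[4]$, the involution $c^A$ acts on every nondegenerate curve as a reflection.
\end{lema}

\begin{proof}
By Proposition \ref{prop:inv}, the maps $\varsigma_1,\varsigma_2,\varsigma_3$ and $c$ send curves to curves. By \eqref{eq:u}, \eqref{eq:phi} and \eqref{eq:sigma}, they are piecewise affine in $(x,y)$ with linear parts in $GL_2(\mathbb Z)$, so they preserve lattice length. The involution $c$ reverses each chord of the polygon on which $y$ is constant. Thus $c$ reverses the orientation of the curve, and so does its conjugate $c^A$.
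\end{proof}

\begin{teo}\label{teo:relation}
For $n\geq4$, the relation $(t_2\,q_3t_1q_3)^6=1$ holds in $\BK_n$. It does not hold in the quotient of $J_n$ by the relation $(t_1t_2)^6=1$.
\end{teo}

\begin{proof}
We have $t_2\varsigma_3=c\,\varsigma_2\varsigma_3$, and $\varsigma_2\varsigma_3$ is a $3$-cycle on $\{2,3,4\}$. So $(t_2\varsigma_3)^3$ is the product, in some order, of $c^{\{1,2,3\}}$, $c^{\{1,3,4\}}$ and $c^{\{1,2,4\}}$. A product of three reflections of a circle is a reflection. Hence $(t_2\varsigma_3)^6$ is the identity on a dense subset of $X_4$, and therefore everywhere.

For the second statement, let $C$ be the group generated by involutions $\gamma_A$, for the three-element sets $A\subseteq[n]$, where the only further relations are $\gamma_A\gamma_B=\gamma_B\gamma_A$ for disjoint $A$ and $B$. Let $\theta_{i,j}\in\mathfrak S_n$ reverse the interval $[i,j]$. Send $s_{i,i+2}$ to $\gamma_{[i,i+2]}\theta_{i,i+2}$, and every other $s_{i,j}$ to $\theta_{i,j}$. Since $\gamma_A$ commutes with the permutations that preserve $A$, this defines a homomorphism $J_n\to C\rtimes\mathfrak S_n$.

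The elements $t_1=s_{1,2}$, $t_2=s_{1,2}s_{1,3}s_{1,2}$ and $q_3t_1q_3=s_{3,4}$ are sent to $\theta_{1,2}$, $\gamma_{[1,3]}\theta_{2,3}$ and $\theta_{3,4}$. So $(t_1t_2)^6$ is sent to $1$. On the other hand, $(t_2q_3t_1q_3)^3$ is sent to a product of three distinct generators $\gamma_A$ with $1\in A$. These generate a free product, so their product has infinite order.
\end{proof}

\subsection{Local relations}
Consider the elements of $\PP_4$
$$\mu=(\varsigma_3c)^2,\qquad \tau=t_3\varsigma_3 .$$
Both commute with $\varsigma_1$ and are inverted under conjugation by $\varsigma_3$.

\begin{lema}\label{lem:local}
Let $\x\in X_4$, and put $a^-=\min(a_3,a_4)$ and $a^+=\max(a_3,a_4)$.
\begin{enumerate}
\item If $\x\in\supp(\mu)$, then $\omega\leq\min\big(\lambda_2-a^-,\ a^+-\lambda_3,\ \xi-\max(a_1,a_2)-a^-\big)$.
\item If $\x\in\supp(\tau^2)$, then $x+a^-\leq\lambda_1+\lambda_3-W$.
\item If $\varsigma_3$ strictly increases all three entries of row $3$ of each of $\x$, $\tau\x$ and $\tau^2\x$, then $\x\notin\supp(\tau^3)$.
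\end{enumerate}
\end{lema}

\begin{proof}
(1) Each of the three opposite inequalities defines an open set that is invariant under $c$ and $\varsigma_3$. We show that $c$ and $\varsigma_3$ commute on it. Recall that $c$ preserves $y$ and replaces $x$ with $\xi+\varphi(y)+\psi_{a_1,a_2}(y)-x$.

If $\omega>\lambda_2-a^-$, then $\lambda_3+\omega\leq y\leq\lambda_2-\omega$ gives $\lambda_2+\lambda_3-a_4<y<a_3$, so $\varphi(y)=\lambda_2-a_3-a_4$. If $\omega>a^+-\lambda_3$, then similarly $a_3<y<\lambda_2+\lambda_3-a_4$, so $\varphi(y)=-\lambda_3$. In both cases $x\leq\xi+\varphi(y)-\omega<\xi-a^+$. So $\varsigma_3$ fixes $(x,y)$, and the formula for $c$ is symmetric in $a_3$ and $a_4$.

If $\omega>\xi-\max(a_1,a_2)-a^-$, the last two terms of \eqref{eq:omega} show that $y$ lies between $a_1$ and $a_2$. So $\psi_{a_1,a_2}(y)=\max(a_1,a_2)$ and $x\geq\omega+\max(a_1,a_2)>\xi-a^-$. Hence $\varsigma_3$ replaces $y$ with $y-a_3+a_4$. Together with the exchange of $a_3$ and $a_4$, this leaves $\varphi(y)$ unchanged.

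(2) The opposite inequality defines an open set that is invariant under $t_3$ and $\varsigma_3$. Since $\chi\geq W$, we have $x+a^->\xi$ on it. So $\varsigma_3$ adds $a_4-a_3$ to $y_2$ and fixes $y_1$ and $y_3$. This commutes with $t_3$, which reflects each $y_i$ about a point that depends only on rows $2$ and $4$.

(3) The hypothesis is an open condition, so it suffices to show that $\tau^3$ fixes the tableaux satisfying it. Suppose that $\varsigma_3$ changes a $4$ in each of the three runs of $4$'s in \eqref{eq:word}. Then each of the runs $3^{\alpha_2}$ and $3^{\alpha_1}$ is matched entirely with the run before it. The $\alpha_3$ unmatched $4$'s that survive lie in the last run. So the new $(\beta_1,\beta_2,\beta_3)$ is $(\alpha_3,\alpha_1,\alpha_2)$, and $\tau$ permutes the $\alpha_i$ cyclically.
\end{proof}

None of $\mu$, $\tau^2$ and $\tau^3$ is the identity, as the next example shows. This example will also certify that the groups built later are not solvable.

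\begin{ex}\label{ex:nine}
There are nine tableaux of shape $(5,3,2,0)$ and weight $(3,2,3,2)$. Row $3$ of the pattern is one of
$$\mathsf A=(5,3,0),\quad \mathsf B=(5,2,1),\quad \mathsf C=(4,3,1),\quad \mathsf D=(4,2,2),\quad \mathsf E=(3,3,2).$$
Writing $x$ as a subscript, the tableaux are $\mathsf A_3,\mathsf A_4,\mathsf A_5,\mathsf B_3,\mathsf B_4,\mathsf C_3,\mathsf C_4,\mathsf D_3,\mathsf E_3$. From \eqref{eq:t}, \eqref{eq:u} and \eqref{eq:sigma} we get
$$c=(\mathsf A_3\,\mathsf A_5)(\mathsf B_3\,\mathsf B_4)(\mathsf C_3\,\mathsf C_4),\qquad \tau=(\mathsf A_3\,\mathsf D_3\,\mathsf C_3\,\mathsf B_3\,\mathsf E_3)(\mathsf A_4\,\mathsf B_4\,\mathsf C_4).$$
Thus $\tau^5$ is a $3$-cycle on $\{\mathsf A_4,\mathsf B_4,\mathsf C_4\}$, and $c\tau^5c$ is a $3$-cycle on $\{\mathsf A_4,\mathsf B_3,\mathsf C_3\}$. Conjugating the latter by powers of $\tau^3$ and then by $c$, we see that every tableau lies in a $3$-cycle together with $\mathsf A_4$. So the image of $\PP_4$ contains the alternating group $\mathfrak A_9$.

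Row $3$ of $\varsigma_3\mathsf A_3$ is $(4,3,0)$, while that of $\varsigma_3\mathsf A_5$ is $(5,2,0)$. Since $c$ never changes row $3$, the element $\mu$ acts nontrivially on these tableaux.
\end{ex}

\subsection{Orbits with two equal weights}
In this subsection the weight is $(r,s,0,0)$, with $0\leq r\leq s$.

\begin{defin}
A pattern of this weight is \emph{admissible} if
$$\omega\leq\min(\lambda_2-r,\ -\lambda_3,\ \xi-s)\qquad\text{and}\qquad x\leq\lambda_1+\lambda_3-W.$$
Its \emph{excess} is $e=\xi-s-\omega\geq0$.
\end{defin}

By Lemma \ref{lem:local} and Proposition \ref{prop:inv}, a pattern $\x$ is admissible as soon as $\x\in\supp(\mu)\cap\supp(\tau^2)$ and $\x^{(3,4,1,2)}\in\supp(\mu)$.

Put $A=\{1,3,4\}$ and $B=\{2,3,4\}$. For $y\geq0$ we have $\varphi(y)=\min(-\lambda_3,\lambda_2-y)$. If $0\leq y\leq s$, then $x^{23}=u'+s$ by \eqref{eq:xij}, and \eqref{eq:sigma} applied to $\x^{(2,3,1,4)}$ gives
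\begin{equation}\label{eq:yB}
y_B=y-(u'+s+r-\xi)_++(u'+s-\xi)_+ .
\end{equation}
If moreover $y_B\geq0$, then \eqref{eq:xij} and \eqref{eq:phi}, applied to $\x^{(2,3,4,1)}$, give
\begin{equation}\label{eq:uB}
u'_B=u',\qquad u_B=\xi-s-u'+\varphi(y_B+r).
\end{equation}

\begin{lema}\label{lem:rot}
Let $\x$ be admissible with $r>0$ and $e>0$. If $(c\,c^B)^k$ fixes $\x$ for some $k\geq1$, then $e\leq(k-2)r$. In particular, $k\geq3$.
\end{lema}

\begin{proof}
Subtracting a multiple of $\rho$, we may assume that $\omega(\x)=0$. Then $\xi=s+e$ and $\lambda_3\leq0<r\leq\lambda_2$. The polygon $\{\omega\geq0\}$ is given by $y^-\leq y\leq y^+$ and $0\leq u'\leq h(y)$, where
$$y^-=\max(\lambda_3,r-e),\qquad y^+=\min(\lambda_2,s+e),\qquad h(y)=\varphi(y)+\big(\xi-\psi_{r,s}(y)\big).$$
Both summands of $h$ are non-negative on $[y^-,y^+]$, and the slopes of $h$ lie in $[-2,2]$. Put $\delta=\min(r,e)$. Then $y^-\leq r-\delta<r\leq y^+$ and $h(r)=\varphi(r)+e\geq e$. So the curve is nondegenerate, and its length is
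$$\Pi=2(y^+-y^-)+h(y^-)+h(y^+)\ \geq\ h(r)+2(r-y^-)\ \geq\ e+2\delta .$$

Let $\mathbf p$ and $\mathbf p'$ be the points of the curve with $(y,u')=(r-\delta,0)$ and $(y,u')=(r,h(r))$. By \eqref{eq:yB}, $y_B=0$ at both. By \eqref{eq:uB}, $u'_B(\mathbf p)=0$ and $u_B(\mathbf p')=0$. Hence $c^B\mathbf p=\mathbf p'$, and $c\,c^B\mathbf p$ is the point $(y,u')=(r,0)$. By Lemma \ref{lem:refl}, $c\,c^B$ rotates the curve by $\delta$. Therefore $k\delta\geq\Pi$, which gives $e\leq(k-2)\delta\leq(k-2)r$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $r<s$, and let $\mathcal O$ be a $\PP_4$-orbit all of whose points are admissible with excess $0$. Then, at every point of $\mathcal O$,
$$u=u'=u_B=u'_B,\qquad y=r+y_B,\qquad y_A=0 .$$
\end{prop}

\begin{proof}
Consider any pattern with $\xi=s+\omega$. The last two terms of \eqref{eq:omega} are $\omega+s-y$ and $\omega+y-r$, so $r\leq y\leq s$. Hence $x=s+u'$ and $u+u'=\omega+\varphi(y)$. By \eqref{eq:yB} and \eqref{eq:uB}, we have $y_B=y-r$, $u'_B=u'$ and $u_B=u$. Then $x^{34}=u'+y-r$, and \eqref{eq:sigma} applied to $\x^{(3,4,2,1)}$ gives
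\begin{equation}\label{eq:yA}
y_A=-\min(u'-\omega,\ s-y).
\end{equation}
The number $\Lambda=\lambda_1+\lambda_3-W-s$ is constant on $\mathcal O$, and $\chi+\omega=\Lambda+W$ there. For $\x\in\mathcal O$, the admissibility of $\x$ and $c\x$ gives $u,u'\leq\Lambda$. Thus
$$\omega\ \leq\ u,\,u'\ \leq\ \min(\varphi(y),\Lambda)\qquad\text{on }\mathcal O,$$
and it suffices to prove that $\omega=\Lambda$ on $\mathcal O$.

\emph{Step 1.} Let $\x\in\mathcal O$ satisfy $u=\omega$ or $y\in\{r,s\}$. By \eqref{eq:W}, $\chi(t_3\x)=\min(\omega,\xi-\kappa)$, so $W=\min(\chi(\x),\chi(t_3\x))$. Here $t_3\x=\tau\x\in\mathcal O$, because $a_3=a_4$. So $\omega=\Lambda$ at one of $\x$ and $t_3\x$. These two points have the same $x$, hence the same $u'$. It follows that $u'(\x)=\Lambda$.

Since $\lambda_2-y$ and $y-\lambda_3$ are at least $\varphi(y)\geq u$, every point of $\mathcal O$ satisfies $u=\omega$, $u'=\omega$ or $y\in\{r,s\}$. Applying the previous paragraph to $\x$ and $c\x$, we obtain three facts: $\max(u,u')=\Lambda$ on $\mathcal O$; $u=u'=\Lambda$ at the points of $\mathcal O$ with $y\in\{r,s\}$; and $\omega=\Lambda$ at some point of $\mathcal O$.

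\emph{Step 2.} Let $\x\in\mathcal O$ satisfy $\omega<\varphi(r)$. We claim that its curve is nondegenerate and contains at least three points of $\mathcal O$, one of which has $y\in\{r,s,\lambda_2-\omega\}$.

Put $s'=\min(s,\lambda_2-\omega)$, $L=s'-r>0$, $b=\varphi(s')-\omega\geq0$ and $b'=\varphi(r)-\omega>0$. The curve bounds the polygon $r\leq y\leq s'$, $\omega\leq u'\leq\varphi(y)$. Start at the vertex $(y,u')=(r,\omega)$ and follow the arcs $u'=\omega$, $y=s'$, $u=\omega$ and $y=r$. Their lengths are $L,b,L,b'$. Let $\vartheta$ be the distance travelled, modulo $\Pi=2L+b+b'$.

The reflection $c$ preserves the last arc, so it is $\vartheta\mapsto-b'-\vartheta$. The reflection $c^A$ preserves $y_A$, whose zero set on the curve is $[0,L+b]$ by \eqref{eq:yA}. So $c^A$ is $\vartheta\mapsto L+b-\vartheta$, and $c\,c^A$ is the rotation by $L$. Since $0<2L<\Pi$, the orbit of $\x$ under this rotation has at least three points. It is invariant under the rotation by $\Pi-2L=b+b'$, so it meets $[-b',b]$. Hence it meets $[-b',0]$ or $[L,L+b]$, as claimed.

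\emph{Step 3.} Take a point of $\mathcal O$ with $\omega=\Lambda$. All points of $\mathcal O$ on its curve have $u=u'$, so they are fixed by $c$. A reflection has only two fixed points, so Step 2 gives $\varphi(r)\leq\Lambda$. At every point of $\mathcal O$ we now have
$$\Lambda=\max(u,u')\leq\varphi(y)\leq\varphi(r)\leq\Lambda.$$
Suppose that $\omega<\Lambda$ at some point of $\mathcal O$. By Step 2 we may assume that $y\in\{r,s,\lambda_2-\omega\}$ there. If $y\in\{r,s\}$, then $2\Lambda=u+u'=\omega+\Lambda$. If $y=\lambda_2-\omega$, then $\Lambda=\varphi(y)\leq\omega$. Both are contradictions.
\end{proof}

\section{Lacunary weights}\label{sec:lac}

A list of four letters is \emph{balanced} if two of them are even and two are odd. For $n\geq4$, let $\Gamma_n\subseteq\PP_n$ be generated by the groups $\PP_4^I$ with $I$ balanced. Extend the nine tableaux of Example \ref{ex:nine} to the weight $(3,2,3,2,3,\dots)$ by placing the letters $5,\dots,n$ in the first row.

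By \eqref{eq:stab}, a permutation that preserves parity fixes every pattern of this weight. Such a permutation carries a given balanced list to an ordering of $[4]$. Hence $\Gamma_n$ permutes the nine tableaux, and we get a homomorphism $\pi:\Gamma_n\to\mathfrak S_9$. If $I=(i,j,k,l)$ with $i+j$ and $k+l$ odd, then $\pi(\mu^I)=\pi(\mu)^{\pm1}$ and $\pi(\tau^I)=\pi(\tau)^{\pm1}$. For these lists,
\begin{equation}\label{eq:nontriv}
\pi(\mu^I)\neq1,\qquad \pi(\tau^I)^2\neq1,\qquad \pi(\tau^I)^3\neq1 .
\end{equation}

\begin{defin}
A subgroup $G\subseteq\PP_n$ is \emph{full} if $\pi(G\cap\Gamma_n)\supseteq\mathfrak A_9$. A sequence $(a_1,\dots,a_8)$ is \emph{$R$-lacunary} if, for one choice of sign, the numbers $b_i=\pm(a_i-a_1)$ satisfy $b_2\geq0$ and $b_{i+1}\geq Rb_i$ for $2\leq i\leq7$.
\end{defin}

Since $\mathfrak A_9$ is perfect, the commutator of two full subgroups is full. Therefore full subgroups are not solvable, and two full subgroups that normalize each other have a full intersection. The goal of this section is the following result.

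\begin{teo}\label{teo:lac}
There are $R>1$ and a full subgroup $K\subseteq\Gamma_8$ that fixes every pattern in $X_8$ with $R$-lacunary weight.
\end{teo}

\subsection{Germs along a fixed hyperplane}
Let $\Sigma_4\subseteq X_4$ be the hyperplane $a_3=a_4$, and let $\Phi=(\lambda,a,W)$. The map $\Phi$ is constant on $\PP_4$-orbits. We write $H^{(k)}$ for the $k$-th derived subgroup of $H$.

\begin{lema}\label{lem:germ}
Let $H\subseteq\PP_4$ be a finitely generated subgroup that fixes $\Sigma_4$ pointwise. There are a polyhedral set $F\subseteq\Sigma_4$ and an integer $M$ such that $F$ meets each fibre of $\Phi$ in at most $M$ points, and $\supp(h)\cap\Sigma_4\subseteq F$ for all $h\in H^{(4)}$.
\end{lema}

\begin{proof}
Choose a finite complete rational fan such that $\Sigma_4$ is a union of cones, and such that $W$ and the generators of $H$ are linear on each cone. Let $F$ be the union of the cones in $\Sigma_4$ on which $\Phi$ is injective, and let $M$ be their number.

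Take $\x\in\Sigma_4\setminus F$, and let $C$ be the cone that contains $\x$ in its relative interior. There is a primitive integer vector $v$ in the span of $C$ that is annihilated by the linear map $\Phi|_C$. For $h\in H$ and small $\mathbf z$, write
$$h(\x+\mathbf z)=\x+h_*(\mathbf z),\qquad W(\x+\mathbf z)=W(\x)+W_*(\mathbf z),$$
with $h_*$ and $W_*$ homogeneous. The maps $h_*$ define an action of $H$ on $X_4$ that preserves $\lambda$, $a$ and $W_*$. On each cone containing $C$, a generator of $H$ is a linear map fixing the span of $C$. So every $h_*$ commutes with the translations by $\mathbb Rv$. The function $W_*$ is the minimum of those gaps that are least at $\x$. These gaps agree with $W$ on $C$, so they vanish at $v$.

Let $Y$ be a three-dimensional affine space on which $\lambda$ and $a$ are constant. Then $H$ acts on the plane $Y/\mathbb Rv$ by piecewise affine maps with linear parts in $GL_2(\mathbb Z)$. No gap is constant on $Y$, so $W_*$ is a minimum of non-constant affine functions on this plane. Each level set below the supremum is the boundary of a convex polygonal region. It is therefore a closed curve, an infinite curve, or a pair of parallel lines. The group $H$ preserves lattice length on this level set, so it acts there through a solvable group of derived length at most $3$. These level sets are dense, so $H^{(3)}$ acts trivially on $Y/\mathbb Rv$.

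Thus $H^{(3)}$ acts by translations on each line parallel to $v$, and $H^{(4)}$ acts trivially on $Y$. As $Y$ is arbitrary, each element of $H^{(4)}$ is the identity near $\x$.
\end{proof}

\subsection{Carriers}
Let $\Sigma\subseteq X_8$ be the hyperplane $a_1=a_2$, and let $N$ be its pointwise stabilizer in $\Gamma_8$. This is a normal subgroup containing $\mu^{(3,4,1,2)}$, so it is full by \eqref{eq:nontriv}. For $Z\subseteq\Sigma$, put
$$N(Z)=\{h\in N:\ \supp(h)\cap\Sigma\subseteq Z\}.$$
We call $Z$ a \emph{carrier} if $N(Z)$ is full.

\begin{lema}\label{lem:carrier}
Finite intersections and $\Gamma_8$-translates of carriers are carriers. If $g\in\Gamma_8$ and $\pi(g)\neq1$, then $\supp(g)\cap\Sigma$ is a carrier.
\end{lema}

\begin{proof}
We have $gN(Z)g^{-1}=N(gZ)$ for $g\in\Gamma_8$. In particular, $N(Z)$ is normal in $N$. Together with $N(Z\cap Z')=N(Z)\cap N(Z')$, this gives the first statement.

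For the second, let $Z=\supp(g)\cap\Sigma$ and $h\in N$. Since $h$ fixes $\Sigma$ pointwise, $ghg^{-1}h^{-1}$ lies in $N(Z)$. The centralizer of $\mathfrak A_9$ in $\mathfrak S_9$ is trivial, so $\pi(N(Z))$ is a nontrivial normal subgroup of $\pi(N)$. Hence it contains $\mathfrak A_9$.
\end{proof}

By Example \ref{ex:nine}, finitely many $\PP_4$-conjugates of $\mu$ generate a full subgroup $H$. Adding their conjugates by $\varsigma_1$, we may assume that $\varsigma_1$ normalizes $H$. This group fixes $\Sigma_4$ pointwise. Let $F$ and $M$ be given by Lemma \ref{lem:germ}.

Let $\mathcal I$ be the set of lists $(i,j,1,2)$ with $3\leq i<j\leq8$ and $i+j$ odd. For $I\in\mathcal I$, the group $(H^{(4)})^I$ is full, so $\{\x\in\Sigma:\x^I\in F\}$ is a carrier. Let $Z_0$ be the set of $\x\in\Sigma$ such that
\begin{equation}\label{eq:Z0}
\begin{gathered}
\x^{(i,j,1,2)}\in F\cap\supp(\mu)\cap\supp(\tau^2)\quad\text{and}\quad\x^{(1,2,i,j)}\in\supp(\mu)\qquad\text{for all }(i,j,1,2)\in\mathcal I,\\
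\text{and}\qquad \x^{(5,6,2,7)}\in\supp(\tau^3).
\end{gathered}
\end{equation}
By \eqref{eq:nontriv} and Lemma \ref{lem:carrier}, $Z_0$ is a polyhedral carrier.

For a polyhedral carrier $Z\subseteq Z_0$, put
$$Z^\sharp=\{\x:\ \PP_4^I\,\x\subseteq Z\ \text{ for all } I\in\mathcal I\}.$$
A $\PP_4^I$-orbit meets $Z_0$ in at most $M$ points. Fix a finite symmetric generating set of $\PP_4^I$. If all words of length at most $M$ send $\x$ into $Z$, then these words exhaust the orbit of $\x$. Hence $Z^\sharp$ is a finite intersection of translates of $Z$, and it is again a polyhedral carrier.

Put $D=\{5,6,7\}$ and $\hat\tau=\tau^{(5,6,2,7)}$. Both $c^D$ and $\hat\tau$ lie in $\Gamma_8$, as $(5,6,2,7)$ is balanced. We obtain polyhedral carriers
$$Z_1=Z_0^\sharp,\qquad Z_2=Z_1^\sharp,\qquad Z_3=\{\x:\ \hat\tau^k\x\in Z_2\text{ and }c^D\hat\tau^k\x\in Z_2\text{ for }k=0,1,2\}.$$

\subsection{Proof of Theorem \ref{teo:lac}}
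Let $\mathcal C\subseteq X_8$ be the cone
$$0=a_1\leq a_2\leq a_3\leq a_4\leq a_5,\qquad 2a_5\leq a_6,\qquad 2a_6\leq a_7,\qquad 2a_7\leq a_8 .$$
For a polyhedral set $Z\subseteq\Sigma$, let $Z^+$ be the closure of $Z\cap\mathcal C\cap\{a_3>0\}$, which is polyhedral. Let $Z^\infty=Z^+\cap\{a_4=0<a_5\}$. Both operations preserve inclusions and commute with the action of $\Gamma_8$.

\begin{prop}\label{prop:empty}
The set $Z_3^\infty$ is empty.
\end{prop}

\begin{proof}
\emph{Step 1. Every point of $Z_1^\infty$ is fixed by $c^{\{1,2,j\}}$, for $j=6,7,8$.}

Choose $i\in\{3,4\}$ such that $I=(i,j,1,2)\in\mathcal I$. Let $\x\in Z_1\cap\mathcal C$ have $a_3>0$. By \eqref{eq:Z0}, the $\PP_4$-orbit of $\x^I$ has at most $M$ points, and all of them are admissible. By Lemma \ref{lem:rot}, they satisfy $0\leq e\leq Ma_4$. Admissibility and these inequalities pass to limits. So, for $\x\in Z_1^\infty$, all points of the orbit of $\x^I$ are admissible with excess $0$. Proposition \ref{prop:rigid}, with $r=0$ and $s=a_j$, gives $u_{\{1,2,j\}}=u'_{\{1,2,j\}}$.

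\emph{Step 2. At every point of $Z_2^\infty$, with $w=x^{12}$, we have}
\begin{equation}\label{eq:shapes}
\sh_{\{2,5,6\}}=(a_6+2w,\ a_5,\ -2w),\qquad y_D=a_6,\qquad u_D\geq u'_D=w .
\end{equation}

Let $\x\in Z_2^\infty$ and $I=(i,i+1,1,2)$, with $i\in\{5,6,7\}$. The $\PP_4^I$-orbit of $\x$ lies in $Z_1^\infty$. So all points of the $\PP_4$-orbit of $\x^I$ are admissible, and they are fixed by $c^B$ by Step 1. They are then fixed by $(c\,c^B)^2$, so their excess is $0$ by Lemma \ref{lem:rot}. We may exchange the letters $1$ and $2$ by \eqref{eq:stab}, and Proposition \ref{prop:rigid} gives
$$y_{\{1,2,i\}}=0,\qquad y_{\{2,i,i+1\}}=a_i+y_{\{1,2,i+1\}},\qquad u_{\{2,i,i+1\}}=u'_{\{2,i,i+1\}}=u'_{\{1,2,i+1\}} .$$

For $i=5,6$, the first identity applied to $i+1$ gives $y_{\{1,2,i+1\}}=0$, and then $u'_{\{1,2,i+1\}}=w$ by \eqref{eq:xij}. So the triple $\{2,i,i+1\}$ has $y=a_i$ and $u=u'=w$. By \eqref{eq:y1} and \eqref{eq:xij}, its shape is $(a_{i+1}+2w,\,a_i,\,-2w)$, and
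$$x^{56}=w+a_6,\qquad x^{67}=w+a_7.$$

Applying \eqref{eq:xij} to $D$, we get $\max(y_D,a_7)-\max(y_D,a_5)=a_7-a_6$. Since $a_5<a_6<a_7$, this forces $y_D=a_6$, and then $u'_D=w$. By \eqref{eq:y1}, the first entry of $\sh_D$ is $a_7+w+u_D$. The operator $\varsigma_3$ sends $\x^{(6,7,5,2)}$ to $\x^{(6,7,2,5)}$. As $a_5>a_2$, the bracket rule shows that it increases no entry of row $3$. Hence $a_7+w+u_D\geq a_7+2w$, which proves \eqref{eq:shapes}.

\emph{Step 3.} Suppose that $\x\in Z_3^\infty$, and let $\x'$ be any of $\x$, $\hat\tau\x$ and $\hat\tau^2\x$. Both $\x'$ and $c^D\x'$ lie in $Z_2^\infty$. So \eqref{eq:shapes} gives $u_D=u'_D=w$ at $\x'$, and therefore
$$\sh_D=(a_7+2w,\ a_6,\ a_5-2w).$$
Each entry is strictly larger than the corresponding entry of $\sh_{\{2,5,6\}}$. In other words, $\varsigma_3$ strictly increases all entries of row $3$ of $(\x')^{(5,6,2,7)}$. By Lemma \ref{lem:local}(3), $\x^{(5,6,2,7)}\notin\supp(\tau^3)$. This contradicts \eqref{eq:Z0}.
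\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:lac}]
We use the following fact twice. Let $f$ and $g$ be linear functions that are non-negative on a polyhedral set, and suppose that $f=0$ implies $g=0$ there. Then $g\leq Cf$ on that set for some constant $C\geq0$, as one sees on the finitely many generators of its cones.

By Proposition \ref{prop:empty}, $a_5\leq C_1a_4$ on $Z_3^+$ for some $C_1$. Choose finitely many elements of $N(Z_3)$ that generate a full subgroup $K$. The union $S$ of their supports is polyhedral, and $S\cap\Sigma\subseteq Z_3$. Put
$$S'=S\cap\mathcal C\cap\{a_5\geq(C_1+1)a_4\}.$$
A point of $S'$ with $a_2=0<a_3$ would lie in $Z_3^+$ and have $a_5>C_1a_4$, which is impossible. Hence $a_3\leq C_2a_2$ on $S'$ for some $C_2$.

Take $R>\max(2,C_1+1,C_2)$, and let $\x$ have $R$-lacunary weight. Using the duality and adding a constant, we may assume that $\x\in\mathcal C$. If $\x\notin S$, then $K$ fixes $\x$. Otherwise $\x\in S'$, so $Ra_2\leq a_3\leq C_2a_2$. Then $a_2=0$, so $\x\in\Sigma$, and again $K$ fixes $\x$.
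\end{proof}

\section{The non-existence of birational lifts}\label{sec:main}

\subsection{Exponentially many normal subgroups}
Fix $R$ and $K$ as in Theorem \ref{teo:lac}.

\begin{lema}\label{lem:ramsey}
There is $m\geq8$ such that, among any $m$ real numbers (not necessarily distinct), some eight can be arranged into an $R$-lacunary sequence.
\end{lema}

\begin{proof}
Sort the numbers as $b_1\leq\dots\leq b_m$, and colour each triple $i<j<k$ according to whether $b_j-b_i\leq b_k-b_j$. By Ramsey's theorem, for large $m$ there is a monochromatic subsequence of any prescribed length. In it, the distances from the first term at least double at each step, or the same holds backwards from the last term. Keep that extreme term and every $\lceil\log_2R\rceil$-th of the others.
\end{proof}

\begin{teo}\label{teo:many}
Let $n\geq m$ and $k=\lfloor n/m\rfloor$. Then $\PP_n$ has $2^{k-1}$ non-solvable normal subgroups whose pairwise intersections are solvable. All of them fix a common non-empty open subset of $X_n$ pointwise.
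\end{teo}

\begin{proof}
For a list $I$ of eight letters, let $K_I$ consist of the elements of $\PP_n$ that fix every pattern $\x$ for which $\x^I$ has $R$-lacunary weight. Then $K_I$ is normal in $\PP_n$ and contains $K^I$. Also, $wK_Iw^{-1}=K_{w(I)}$ for $w\in\mathfrak S_n$. For a set $\mathcal T$ of such lists, put $K(\mathcal T)=\bigcap_{I\in\mathcal T}K_I$.

Call $I=(i_1,\dots,i_8)$ \emph{alternating} if $i_l\equiv l\pmod 2$ for all $l$. In this case $K^I$ is conjugate to $K$ by a permutation that preserves parity, so $K_I$ is full. The intersection of all these $K_I$ is therefore full. Hence there is a set $\mathcal T$ that contains all alternating lists and is maximal with the property that $K(\mathcal T)$ is not solvable.

For $l\in[k]$, let $Y_l=\{(l-1)m+1,\dots,lm\}$. Some list in $Y_l$ is alternating, so it belongs to $\mathcal T$. Not all lists in $Y_l$ belong to $\mathcal T$, since otherwise $K(\mathcal T)$ would fix every pattern, by Lemma \ref{lem:ramsey}. Choose a permutation $w_l$ of $Y_l$ that sends some list in $Y_l$ belonging to $\mathcal T$ to a list outside $\mathcal T$.

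For $E\subseteq\{2,\dots,k\}$, let $\mathcal T_E$ be the image of $\mathcal T$ under $\prod_{l\in E}w_l$. The lists of $\mathcal T_E$ contained in $Y_l$ determine whether $l\in E$, so the sets $\mathcal T_E$ are distinct. Each is maximal in the same sense as $\mathcal T$. Thus $K(\mathcal T_E)$ is not solvable, while $K(\mathcal T_E)\cap K(\mathcal T_{E'})=K(\mathcal T_E\cup\mathcal T_{E'})$ is solvable for $E\neq E'$. Finally, all these groups lie in $K_{(1,\dots,8)}$, which fixes a non-empty open set.
\end{proof}

\subsection{Lie algebras of derivations}

\begin{prop}\label{prop:lie}
Let $\K$ be a field of characteristic zero. Let $L$ be a Lie algebra over $\mathbb Q$ of derivations of $\K$ whose span $\K L$ has dimension at most $d$ over $\K$. Let $\mathfrak a_1,\dots,\mathfrak a_p$ be non-solvable ideals of $L$ such that $[\mathfrak a_i,\mathfrak a_{i'}]$ is solvable for $i\neq i'$. Then $p\leq d^2+d$.
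\end{prop}

\begin{proof}
The identity $[Y,fX]=Y(f)X+f[Y,X]$ shows that the $\K$-span of an ideal is stable under brackets with $L$. Choose a maximal chain $0=V_0\subsetneq\dots\subsetneq V_r=\K L$ of subspaces spanned by ideals. Put $L_j=L\cap V_j$, which is an ideal spanning $V_j$, and $d_j=\dim_\K V_j/V_{j-1}$. By maximality, an ideal of $L$ contained in $L_j$ but not in $L_{j-1}$ spans $V_j$ modulo $V_{j-1}$.

The \emph{level} of $\mathfrak a_i$ is the least $j$ such that some term of its derived series lies in $L_j$. It is at least $1$, and we replace $\mathfrak a_i$ with that term. It suffices to show that at most $d_j^2+d_j$ of the ideals have level $j$. We may assume that two of them, $\mathfrak a_1$ and $\mathfrak a_2$, do.

There are ideals $\mathfrak a,\mathfrak b$ of $L$, contained in $L_j$ but not in $L_{j-1}$, with $[\mathfrak a,\mathfrak b]\subseteq L_{j-1}$. Indeed, if $\mathfrak a_1$ and $\mathfrak a_2$ do not have this property, let $\mathfrak a=\mathfrak b$ be the last term of the derived series of $[\mathfrak a_1,\mathfrak a_2]$ that is not contained in $L_{j-1}$. Let $\F\subseteq\K$ be the subfield annihilated by $V_j$. Then
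$$\mathfrak g=\F L_j/(\F L_j\cap V_{j-1})$$
is a Lie algebra over $\F$. We claim that $\dim_\F\mathfrak g\leq d_j^2+d_j$.

Choose $X_1,\dots,X_{d_j}\in\mathfrak a$ forming a basis of $V_j/V_{j-1}$. Let $X\in\F L_j$ centralize $\mathfrak b$ in $\mathfrak g$, and write $X\equiv\sum f_lX_l$ modulo $V_{j-1}$, with $f_l\in\K$. For $Y\in\mathfrak b+L_{j-1}$, the brackets $[Y,X]$ and $[Y,X_l]$ lie in $V_{j-1}$. Hence $\sum Y(f_l)X_l\in V_{j-1}$, and $Y(f_l)=0$ for all $l$. These $Y$ span $V_j$, so $f_l\in\F$.

Thus the centralizer of $\mathfrak b$ in $\mathfrak g$ has dimension at most $d_j$. By symmetry, so does the centralizer of $\mathfrak a$, which contains the image of $\F\mathfrak b$. The adjoint action of $\mathfrak g$ on this image therefore has a kernel of dimension at most $d_j$ and an image of dimension at most $d_j^2$. This proves the claim.

The ideals $\mathfrak a_i$ of level $j$ span non-solvable ideals of $\mathfrak g$ with solvable pairwise brackets. Modulo the radical of $\mathfrak g$, these are non-zero commuting ideals of a semisimple Lie algebra. Their number is at most $\dim_\F\mathfrak g$.
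\end{proof}

\subsection{The main result}

\begin{teo}\label{teo:main}
There is an integer $m$ such that, for $n\geq m$, the dimension $d$ of any birational lift of $\BK_n$ satisfies
$$d^2+d\geq2^{\lfloor n/m\rfloor-1}.$$
In particular, for all sufficiently large $n$, no birational maps of $(\mathbb C^*)^{\binom{n+1}2}$ that tropicalize to $t_1,\dots,t_{n-1}$ satisfy all the relations of $\BK_n$.
\end{teo}

\begin{proof}
Take $m$ from Lemma \ref{lem:ramsey}, and let $g\mapsto\tilde g$ be a lift of dimension $d$. Call $v\in\mathbb R^d$ \emph{generic} if its coordinates are linearly independent over $\mathbb Q$. Then $t_kv$ is also generic, so the valuation $f\mapsto\val_v(f\circ\tilde t_k)$ takes distinct values on distinct monomials. It is therefore equal to $\val_{t_kv}$. By induction,
\begin{equation}\label{eq:val}
\val_v(f\circ\tilde g)=\val_{gv}(f)\qquad\text{for all } g\in\BK_n\text{ and generic }v.
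\end{equation}
In particular, the lift is injective.

Let $A_1,\dots,A_p$ be the subgroups given by Theorem \ref{teo:many}, where $p=2^{\lfloor n/m\rfloor-1}$, and let $G$ be their product. The group $G$ fixes an open subset of $\mathbb R^d$, hence a generic point $v$. Let $\K$ be the completion of $\mathbb C(z_1,\dots,z_d)$ with respect to $\val=\val_v$. By \eqref{eq:val}, $G$ acts faithfully on $\K$, by $f\mapsto f\circ\tilde g^{-1}$, and preserves $\val$. Since $v$ is generic, each $g\in G$ sends $z_j$ to $\gamma_j(g)z_j(1+\varepsilon_j)$, with $\gamma_j(g)\in\mathbb C^*$ and $\val(\varepsilon_j)>0$. The maps $\gamma_j$ are homomorphisms, so they are trivial on $G^{(1)}$.

For $\epsilon>0$, let $\mathcal U_\epsilon$ be the group of $\mathbb C$-automorphisms $g$ of $\K$ with $\val(gf-f)\geq\val(f)+\epsilon$ for all $f$. Let $\mathfrak u_\epsilon$ be the Lie algebra of $\mathbb C$-derivations $X$ with $\val(Xf)\geq\val(f)+\epsilon$ for all $f$. Let $\mathcal U$ and $\mathfrak u$ be the unions over all $\epsilon>0$. We have shown that $G^{(1)}\subseteq\mathcal U$. A derivation in $\mathfrak u$ is continuous, so it is determined by its values on $z_1,\dots,z_d$. Hence $\dim_\K\K\mathfrak u\leq d$.

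The series $\log$ and $\exp$ give inverse bijections between $\mathcal U_\epsilon$ and $\mathfrak u_\epsilon$. For $\delta>\epsilon$, they identify $\mathcal U_\epsilon/\mathcal U_\delta$ with the nilpotent Lie algebra $\mathfrak u_\epsilon/\mathfrak u_\delta$ under the Baker--Campbell--Hausdorff product. We use the following part of the Mal'cev correspondence (see \cite[Chapter 10]{Kh}). In a nilpotent Lie algebra over $\mathbb Q$ with this product, the $\mathbb Q$-span of a subgroup is a subalgebra. If two subgroups normalize each other, then the span of their commutator subgroup is the bracket of their spans.

For a subgroup $A\subseteq\mathcal U$, let $\Lie(A)$ be the closure of the $\mathbb Q$-span of $\log A$, for the topology defined by the $\mathfrak u_\delta$. Apply the correspondence to the intersections with $\mathcal U_\epsilon$, modulo $\mathcal U_\delta$, and let $\epsilon\to0$ and $\delta\to\infty$. We find that $\Lie(A)$ is a Lie algebra, and that
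$$\Lie([A,B])=\overline{[\Lie(A),\Lie(B)]}$$
whenever $A$ and $B$ normalize each other. In particular, $A$ is solvable if and only if $\Lie(A)$ is.

It follows that the algebras $\Lie(A_i^{(1)})$ are non-solvable ideals of $\Lie(G^{(1)})$. Their pairwise brackets are solvable, because $[A_i,A_{i'}]\subseteq A_i\cap A_{i'}$. Proposition \ref{prop:lie} gives $p\leq d^2+d$.
\end{proof}

Applying Theorem \ref{teo:main} to the maps \eqref{eq:T} settles the question in \cite[Remark 1.3]{CGP}.

\begin{cor}\label{cor:main}
For all sufficiently large $n$, there is a word in $t_1,\dots,t_{n-1}$ that fixes every straight-shaped semistandard Young tableau, while the same word in $T_1,\dots,T_{n-1}$ is not the identity. Thus the combinatorial and piecewise-linear Berenstein--Kirillov groups coincide, but they are a proper quotient of the birational one.
\end{cor}

\subsection{Final remarks and further questions}

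The entries of a pattern, ordered by the interlacing inequalities, form a shifted staircase poset. The maps $t_k$ and $T_k$ are the products of the toggles of \cite{EP} along row $k$. So Corollary \ref{cor:main} also shows that tropicalization is not injective on the birational toggle group of a large shifted staircase.

We have not computed $m$, and we do not know the least $n$ for which the birational and combinatorial groups differ. The argument uses Ramsey's theorem and long iterated commutators, so it gives no short word that separates them. It would be interesting to find one.

For four letters, Theorem \ref{teo:relation} suggests a concrete question: is $\BK_4$ the quotient of $J_4$ by the two relations $(t_1t_2)^6=1$ and $(t_2q_3t_1q_3)^6=1$?

\begin{thebibliography}{99}

\bibitem{ATT} O. Azenhas, M. Tarighat Feller and J. Torres, \emph{Symplectic cacti, virtualization and Berenstein--Kirillov groups}, J. Comb. Algebra 10 (2026), 53--130.

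\bibitem{BeKn} E. A. Bender and D. E. Knuth, \emph{Enumeration of plane partitions}, J. Combin. Theory Ser. A 13 (1972), 40--54.

\bibitem{BKaz} A. Berenstein and D. Kazhdan, \emph{Geometric and unipotent crystals II: from unipotent bicrystals to crystal bases}, Contemp. Math. 433 (2007), 13--88.

\bibitem{BK95} A. D. Berenstein and A. N. Kirillov, \emph{Groups generated by involutions, Gelfand--Tsetlin patterns, and combinatorics of Young tableaux}, Algebra i Analiz 7 (1995), 92--152.

\bibitem{BS} M. G. Brin and C. C. Squier, \emph{Groups of piecewise linear homeomorphisms of the real line}, Invent. Math. 79 (1985), 485--498.

\bibitem{CR} D. Calegari and D. Rolfsen, \emph{Groups of PL homeomorphisms of cubes}, Ann. Fac. Sci. Toulouse Math. 24 (2015), 1261--1292.

\bibitem{CGP} M. Chmutov, M. Glick and P. Pylyavskyy, \emph{The Berenstein--Kirillov group and cactus groups}, J. Comb. Algebra 4 (2020), 111--140.

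\bibitem{EP} D. Einstein and J. Propp, \emph{Combinatorial, piecewise-linear, and birational homomesy for products of two chains}, Algebr. Comb. 4 (2021), 201--224.

\bibitem{FPR} G. Frieden, P. Pylyavskyy and L. Rybnikov, \emph{The big cactus group, invariant tensors, and rectangular tableaux}, arXiv:2610.24842.

\bibitem{GR} D. Grinberg and T. Roby, \emph{Detropicalization as a proof technique}, arXiv:2605.30511.

\bibitem{Hala} I. Halacheva, \emph{Skew Howe duality for crystals and the cactus group}, arXiv:2001.02262.

\bibitem{HK} A. Henriques and J. Kamnitzer, \emph{Crystals and coboundary categories}, Duke Math. J. 132 (2006), 191--216.

\bibitem{Kh} E. I. Khukhro, \emph{$p$-Automorphisms of Finite $p$-Groups}, London Math. Soc. Lecture Note Ser. 246, Cambridge University Press, 1998.

\bibitem{Kir} A. N. Kirillov, \emph{Introduction to tropical combinatorics}, in Physics and Combinatorics 2000, World Scientific, 2001, 82--150.

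\bibitem{LS} A. Lascoux and M.-P. Sch\"utzenberger, \emph{Le mono\"{\i}de plaxique}, in Noncommutative Structures in Algebra and Geometric Combinatorics, CNR, Rome, 1981, 129--156.

\bibitem{MP} Ie. O. Makedonskyi and A. P. Petravchuk, \emph{On nilpotent and solvable Lie algebras of derivations}, J. Algebra 401 (2014), 245--257.

\bibitem{MR} M. Martelo and J. Rib\'on, \emph{Derived length of solvable groups of local diffeomorphisms}, Math. Ann. 358 (2014), 701--728.

\bibitem{Nak} T. Nakanishi, \emph{Synchronicity phenomenon in cluster patterns}, J. Lond. Math. Soc. 103 (2021), 1120--1152.

\bibitem{Nobe} A. Nobe, \emph{Ultradiscrete QRT maps and tropical elliptic curves}, J. Phys. A 41 (2008), 125205.

\bibitem{NY} M. Noumi and Y. Yamada, \emph{Tropical Robinson--Schensted--Knuth correspondence and birational Weyl group actions}, Adv. Stud. Pure Math. 40 (2004), 371--442.

\bibitem{Rod} I. Rodrigues, \emph{A shifted Berenstein--Kirillov group and the cactus group}, arXiv:2104.11799.

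\end{thebibliography}

\end{document}
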